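\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Slow Jones-Roberts solitons always carry vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rarefaction pulse in a fluid of light was recently seen to split into a vortex dipole as it slowed down, as the numerical solutions of Jones and Roberts predict.
We prove that no slow solitary wave can avoid vortices. In two and three dimensions, every finite-energy solitary wave of the Gross-Pitaevskii equation below a universal speed carries vorticity, whatever its energy, symmetry or stability.
In the plane we also obtain explicit thresholds. With $c_s$ the speed of sound, ground-state solitons contain vortices at all speeds up to $0.05c_s$, and a symmetric rarefaction pulse with a phase drop of at most $\pi$ travels faster than $0.39c_s$.
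An exact formula gives the speed from a single cut through the field, on either side of the transition.
Finally, we give a condition on energy and momentum under which vortices are present at all times.
\end{abstract}

\maketitle

Quantized vortices and dark solitons are the basic nonlinear excitations of a repulsive superfluid, whether it is made of atoms or of light \cite{kivshar}.
Beyond one dimension they can turn into each other. A dark stripe breaks up into vortices \cite{anderson}, and two opposite vortices can merge into a density dip without circulation.
Knowing when a moving excitation must contain vortices is therefore a first step toward understanding how a quantum fluid stores and loses momentum.

Jones-Roberts solitons pose this question in its simplest form.
Along the planar branch computed in \cite{jr82,jpr86}, the soliton is a vortex dipole below $v_c\simeq0.61c_s$ and a vortex-free rarefaction pulse above it.
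Solitary waves are now known to exist at every subsonic speed, in three dimensions \cite{maris} and in two \cite{gui26}, but the existence of a critical speed for vortices has remained a conjecture \cite{maris,bgs}.
Vortices have been established for particular slow solutions, including energy minimizers of asymptotically large momentum \cite{bs,bos,cp}, and vortex-free solutions have been constructed near $c_s$ \cite{bgs,chiron}.
There are, however, further branches \cite{cs,liuwei}, and no classification of them.
To our knowledge, no earlier result excludes arbitrarily slow rarefaction pulses. Slow vortex-free waves do occur in some cubic-quintic models (see \cite{maris}).

These solitons have been produced in an atomic condensate \cite{meyer}, and Baker-Rasooli \emph{et al.} \cite{baker} followed the conversion from dipole to pulse and back in a paraxial fluid of light, as proposed in \cite{smirnov}.
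Their analysis and its extension \cite{bk} rely on the numerical value of $v_c$ or on approximate profiles. Two fits to the same pulse gave speeds of $0.61c_s$ and $0.76c_s$ \cite{baker}.
Here we prove that all finite-energy solitary waves below a universal speed carry vortices.
The main step is a bound on the phase gradient in regions where the density nearly vanishes.
We then use the force balance across a line to replace the fits by an exact formula and to obtain explicit thresholds in the plane.
The same estimates also constrain time-dependent fields.

In units of the healing length $\xi$, the sound speed $c_s$ and the background density, a uniform lossless fluid obeys
\begin{equation}
i\partial_\tau\psi=\left(-\tfrac12\nabla^2+|\psi|^2-1\right)\psi .
\label{gpe}
\end{equation}
For a fluid of light, $\tau$ is the rescaled propagation distance and the dimension is $D=2$. We also allow $D=3$.
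We write $\rho=|\psi|^2$ for the density, $\mathbf j=\im(\psi^*\nabla\psi)$ for the current and $\mathbf w=\mathbf j/\rho$ for the flow velocity.
By a \emph{soliton} we mean any nonconstant finite-energy wave moving along $x$ at a speed $0<v<1$. Its profile solves
\begin{equation}
\nabla^2\psi-2iv\,\partial_x\psi+2(1-\rho)\psi=0 .
\label{tw}
\end{equation}
The energy and momentum are
\begin{equation}
E=T_x+T_\perp+V,\qquad P=\int\im[(\psi^*-1)\partial_x\psi],
\end{equation}
with $T_x=\frac12\int|\partial_x\psi|^2$, $T_\perp=\frac12\int|\nabla\psi|^2-T_x$ and $V=\frac12\int(1-\rho)^2$.
The kinetic energy of the flow is $K=\frac12\int\rho|\mathbf w|^2$.

We use three published properties of solitons.
They are real analytic and satisfy $\rho\le\mu\equiv1+v^2/2$ \cite{farina,bgs}.
After removal of a constant phase, $\psi-1=O(r^{1-D})$, while $1-\rho$ and $\nabla\psi$ are $O(r^{-D})$ \cite{decay}; by elliptic estimates, so are the second derivatives.
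They obey the Pohozaev identity $vP=2V+(D-2)T_\perp$ \cite{jpr86,grav03}.

We call a soliton \emph{vortex-free} if $\nabla\times\mathbf w=0$ in the sense of distributions, and otherwise say that it \emph{carries vortices}.
A soliton that carries vortices has zeros. If it is planar and its zeros are isolated, some have positive and some negative winding (Appendix B).
Our main result is the following.

\emph{For $D=2,3$ there is a constant $v_*>0$, depending only on $D$, such that every soliton with $v<v_*$ carries vortices.}

To see where the difficulty lies, consider a vortex-free soliton. It satisfies (Appendix B)
\begin{equation}
P=\int(\rho-1)w_x>0,\quad 2K=vP,\quad 2V\le vP .
\label{virial}
\end{equation}
The usual Cauchy-Schwarz estimate of $P$ \cite{bgs} then gives $v\ge\min|\psi|$.
A slow pulse must be deep, but this does not force a vortex.
A phase drop costs almost no energy where the density is tiny, so a nearly empty region could in principle hide any amount of momentum.

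In Appendix A we show that Eq.~(\ref{tw}) forbids this. Every soliton, with or without vortices, obeys
\begin{equation}
\int_{\{\rho<1/144\}}|\mathbf w|\;\le\;C_D\,\mathrm{vol}\{\rho\le1/24\},
\label{key}
\end{equation}
where $C_D$ depends only on $D$.
In particular $\mathbf w$ is locally integrable, so its curl is well defined.
The bound is linear in the volume, whatever the size and shape of the depleted region. This is why no assumption on the energy is needed.

The volume in Eq.~(\ref{key}) is at most $3V$, and $|\mathbf w|\le12\sqrt\rho\,|\mathbf w|$ wherever $\rho\ge1/144$.
Splitting the integral in Eq.~(\ref{virial}) at this density gives
\begin{equation}
P\le3C_DV+12\sqrt{4KV}\le\left(12+\tfrac32C_D\right)vP .
\end{equation}
Hence $v\ge v_*\equiv(12+3C_D/2)^{-1}$, which proves the result.

Explicit numbers can be obtained in the plane, to which we now restrict the discussion.
On a line of constant $y$, define
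\begin{align}
t_x&=\tfrac12\!\int|\partial_x\psi|^2dx, & t_y&=\tfrac12\!\int|\partial_y\psi|^2dx,\notag\\
u&=\tfrac12\!\int(1-\rho)^2dx, & p&=\int\im[(\psi^*-1)\partial_x\psi]\,dx .
\end{align}
For a soliton $p=\int j_x\,dx$, and the balance of transverse forces reads (Appendix C)
\begin{equation}
vp=t_x+u-t_y\quad\text{for every }y .
\label{line}
\end{equation}
This is a Hamiltonian identity of the type studied by Gui \cite{gui08}.
If the soliton is symmetric, meaning $\psi(x,-y)=\psi(x,y)$, then $t_y$ vanishes on the axis and
\begin{equation}
v=\left.\frac{\int\left[|\partial_x\psi|^2+(1-\rho)^2\right]dx}{2\int j_x\,dx}\right|_{y=0}.
\label{speed}
\end{equation}

Equation~(\ref{speed}) needs only the axial cut of amplitude and phase, which was recorded in \cite{baker}. It has no fitted parameter and is exact for dipoles and pulses alike.
If $\psi$ has no zero on the axis, then $\int j_x\,dx=2\pi n+\int(\rho-1)w_x\,dx$, where the winding $n$ along the axis is 0 for a pulse and 1 for a dipole.
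In this form all integrands are $O(x^{-4})$, so a window of length $L$ causes an error $O(L^{-3})$.
As a check, two point vortices a distance $d$ apart have $\rho=1$ and $w_x=d/(x^2+d^2/4)$ on the axis, and the formula returns $v=1/d$.

The numerator of Eq.~(\ref{speed}) can be bounded by comparison with the one-dimensional dark soliton.
On any line on which $\psi$ either vanishes somewhere or has no net winding (Appendix C),
\begin{equation}
t_x+u\ge2\sqrt{t_xu}\ge\varepsilon(p)\equiv\tfrac43\min\left(1,|p|/\pi\right).
\label{oned}
\end{equation}
Consider a symmetric pulse $\psi=\sqrt\rho\,e^{i\theta}$ without zeros, and let $\Delta\theta=\frac12\int|\partial_x\theta|\,dx$ be its total phase drop along the axis.
The total rise equals the total drop, so $p(0)\le\mu\Delta\theta$. Equations (\ref{line}) and (\ref{oned}) then give
\begin{equation}
v\left(1+\frac{v^2}{2}\right)\ge\frac{4}{3\max(\pi,\Delta\theta)} .
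\label{drop}
\end{equation}
Thus \emph{a symmetric pulse has $v>0.39$ if $\Delta\theta\le\pi$, and $v>0.20$ if $\Delta\theta\le2\pi$}.
These bounds hold on every branch, and their hypothesis can be read from an interferogram. The first is within a factor of 1.6 of the numerical threshold.

No hypothesis on the phase is needed for the \emph{ground states}, which minimize $E$ at fixed $P$.
They exist for all $P>0$, are symmetric, and have no zeros when $P$ is small \cite{bgs}.
In Appendix D we show that a vortex-free symmetric soliton with $v\le0.05$ would have
\begin{equation}
E-vP\ge\frac{\pi}{3v}-0.05 .
\label{action}
\end{equation}
An explicit trial dipole shows that $E-vP$ is smaller than this for a ground state.
Hence \emph{every planar ground state with $v\le0.05$ carries vortices}.
The earlier proofs that large-momentum minimizers have vortices \cite{bos,cp} are asymptotic and give no number.

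Finally, Eq.~(\ref{oned}) does not use the equation of motion.
Take any planar field with $\psi-1\in H^2(\mathbb R^2)$ whose phase has zero winding on every closed curve avoiding its zeros. Then (Appendix C)
\begin{equation}
|P|\le\max\left(\tfrac{3\pi}{4}E,\;\tfrac38E^2\right).
\label{dyn}
\end{equation}
Equation~(\ref{gpe}) conserves $E$ and $P$.
Therefore \emph{a solution in this class that violates Eq.~(\ref{dyn}) initially has a loop with nonzero circulation at every later time}, however much sound it emits.
Smooth truncations of the trial dipole of Appendix D, with separation $d\ge70$, are examples of such initial states.

In summary, the return of vortices at low speed, seen in one family of solitons in \cite{baker}, is a property of all finite-energy solitary waves of Eq.~(\ref{gpe}).
Our thresholds are not sharp. We have not evaluated $v_*$, and the proof would give a value far below $0.61$.
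We have not shown that the transition occurs only once along a branch, or that every sufficiently fast excited soliton is vortex-free.
The results concern a uniform Kerr medium, so they apply to a Gaussian beam only as far as the local-density approximation does.
A proof that vortex-free ground states have $\Delta\theta\le\pi$ would raise their threshold from $0.05$ to $0.39$.
On the experimental side, Eq.~(\ref{speed}) offers a way to measure $v_c$ without assuming a profile.

\clearpage
\onecolumngrid
\section*{End Matter}
\twocolumngrid

\textit{Appendix A: Phase gradient at low density.}
We adapt the method of Donnelly and Fefferman for nodal sets of eigenfunctions \cite{df}, which combines a growth bound with analytic continuation.
Our growth bound uses Poon's Gaussian form of Almgren's frequency \cite{poon}. Frequency functions were applied to the Ginzburg-Landau equation by Kukavica \cite{kuk}.
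The additional ingredient is a local scale $R$ on which both steps hold with universal constants, despite the nonlinearity.

Define $F(\sqrt{2\mu}\,\mathbf r)=\mu^{-1/2}e^{-ivx}\psi(\mathbf r)$. Then
\begin{equation}
\nabla^2F=-(1-|F|^2)F,\qquad|F|\le1,
\label{gl}
\end{equation}
and $\mathbf w=v\,\mathbf e_x+\sqrt{2\mu}\,\im(\nabla F/F)$.
Since $1\le\mu\le3/2$, Eq.~(\ref{key}) follows from
\begin{equation}
\int_{\{|F|<1/12\}}\left|\im\frac{\nabla F}{F}\right|\le C\,\mathrm{vol}\{|F|\le1/6\}.
\label{keyF}
\end{equation}
Throughout, $C$ and $c$ are positive constants depending only on $D$, and $Q(\mathbf a,l)$ is the closed cube of center $\mathbf a$ and half-side $l$.
We use the interior estimate \cite{gt}
\begin{equation}
|\partial_if(\mathbf a)|\le\frac Dl\sup_{Q(\mathbf a,l)}|f|+\frac l2\sup_{Q(\mathbf a,l)}|\nabla^2f| ,
\label{grad}
\end{equation}
which extends to complex $f$ by applying it to $\re(e^{i\gamma}f)$ for each real $\gamma$. With $l=1$ it gives $|\nabla F|\le C$.

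Fix a point $\mathbf a$ with $|F(\mathbf a)|<1/12$, and define $R=R(\mathbf a)$ by
\begin{equation}
\sup_{Q(\mathbf a,R)}|F|=\delta\equiv\tfrac16e^{-2R}.
\end{equation}
The left side is continuous, nondecreasing in $R$ and eventually positive, while the right side decreases from $1/6$ to zero. So $R$ exists and is unique.
From $\delta\le1/12+CR$ we get $R\ge c$.
The cube lies in the bounded set $\{|F|\le1/6\}$.
Put $\ell=R/(16eD)$.

\emph{Step 1: Analytic continuation.}
Let
\[
M_n[f]=\frac1{n!}\sup_{0\le r<R}(R-r)^n\max_{|\alpha|=n}\sup_{Q(\mathbf a,r)}|\partial^\alpha f| ,
\]
and write $M_n=M_n[F]=M_n[F^*]$, so that $M_0=\delta$.
Leibniz's rule gives $M_n[fg]\le\sum_kM_k[f]M_{n-k}[g]$.
Apply Eq.~(\ref{grad}) to $\partial^\alpha F$ at points of $Q(\mathbf a,r)$, with $|\alpha|=n$ and $l=(R-r)/(n+1)$.
Using Eq.~(\ref{gl}) and $(1+1/n)^n\le e$, we find
\[
M_{n+1}\le eD\Big[(1+q_{n+1})M_n+q_{n+1}\!\!\sum_{i+j+k=n}\!\!M_iM_jM_k\Big],
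\]
where $q_m=R^2/(2Dm^2)$.
Euler's product for $\sinh$ gives
\[
\Pi_n\equiv\prod_{m=1}^n(1+q_m)\le e^{\pi R/\sqrt{2D}}\le e^{2R}.
\]
Since $\Pi_n$ increases with $n$, the numbers $\beta_n=M_n/[(2eD)^n\Pi_n]$ obey
\[
\beta_{n+1}\le\tfrac12\beta_n+\tfrac12e^{4R}\sum_{i+j+k=n}\beta_i\beta_j\beta_k .
\]
Their partial sums satisfy $\sigma_0=\delta$ and $\sigma_{N+1}\le\delta+\frac12\sigma_N+\frac12e^{4R}\sigma_N^3$.
Because $32e^{4R}\delta^2<1$, induction gives $\sigma_N\le4\delta$. Therefore
\[
\sum_nM_n(2eD)^{-n}\le4\delta e^{2R}<1 .
\]
At any $\mathbf x\in Q(\mathbf a,R/2)$ we have $|\partial_i^nF|/n!\le M_n(2/R)^n$.
Hence $z\mapsto F(\mathbf x+z\mathbf e_i)$ extends holomorphically to $|z|<4\ell$, with modulus at most 1.

\emph{Step 2: Growth bound.}
Take $\mathbf a$ as the origin, and let $\langle\cdot\rangle$ denote integration against $(4\pi s)^{-D/2}e^{-r^2/4s}$. Primes in this step denote $d/ds$. We have
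\[
s\langle f\rangle'=\tfrac12\langle\mathbf r\cdot\nabla f\rangle,\qquad
\langle\mathbf r\cdot\mathbf G\rangle=2s\langle\nabla\cdot\mathbf G\rangle .
\]
Set $H=\langle|F|^2\rangle$, $A=\langle|\nabla F|^2\rangle$, $B=\langle|F|^4\rangle$, $Z=\mathbf r\cdot\nabla F$ and $I=sH'=\langle\re F^*Z\rangle$.
The choices $\mathbf G=\re(F^*\nabla F)$ and $\mathbf G=\re(Z^*\nabla F)$ give, by Eq.~(\ref{gl}),
\begin{align*}
I&=2s(A-H+B),\\
\langle|Z|^2\rangle&=2s\left[(sA)'-sH'+\tfrac12sB'\right].
\end{align*}
Differentiating the first relation and using the second,
\[
I'=\langle|Z|^2\rangle/s-2H+2B+sB' .
\]
Since $s^{D/2}B$ increases with $s$ and $D\le4$, we have $2B+sB'\ge0$.
With $I^2\le H\langle|Z|^2\rangle$, this gives $(I/H)'\ge-2$.
Thus $\Phi(s)=\ln H+2s$ is a convex function of $\ln s$.

At some point of $Q(\mathbf a,R)$ we have $|F|=\delta$, and so $|F|\ge\delta/2$ on a ball of radius $c\delta$ around that point.
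As $R\ge c$, this ball alone gives $\Phi(R)\ge-CR$. Also $\Phi(eR)\le2eR$, because $H\le1$.
For $0<\kappa<1$, convexity gives $\Phi(R)-\Phi(\kappa R)\le[\Phi(eR)-\Phi(R)]\ln(1/\kappa)$, and hence
\[
H(\kappa R)\ge\exp\{-CR[1+\ln(1/\kappa)]\}.
\]
At $s=\kappa R$, the Gaussian weight outside $Q(\mathbf a,\ell/2)$ is at most $2De^{-cR/\kappa}$.
Since $R\ge c$, we can fix $\kappa$, depending only on $D$, so that this weight is less than half the lower bound on $H(\kappa R)$.
There is then a point $\mathbf b\in Q(\mathbf a,\ell/2)$ with
\begin{equation}
-\ln|F(\mathbf b)|\le CR .
\label{lower}
\end{equation}

\emph{Step 3: Phase variation.}
If $g$ is holomorphic in the unit disk, with $|g|\le1$ and $g(0)\ne0$, then
\begin{equation}
\int_{-1/4}^{1/4}\left(\left|\im\frac{g'}{g}\right|-\ln|g|\right)dt\le-C\ln|g(0)| .
\label{jensen}
\end{equation}
To see this, write $g$ as $e^{-h}$ times the Blaschke product over its zeros $z_k$.
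Then $\re h\ge0$ and $-\ln|g(0)|=\re h(0)+\sum_k\ln(1/|z_k|)$.
By Harnack's inequality, $e^{-h}$ contributes at most $C\re h(0)$ to the integral.
A factor $(z-z_k)/(1-z_k^*z)$ with $|z_k|\ge1/2$ contributes at most $C(1-|z_k|)$.
A factor with $|z_k|<1/2$ contributes at most $C$, because its argument varies by at most $2\pi$ and its logarithmic singularity is integrable.
Both contributions are at most $C\ln(1/|z_k|)$, which proves Eq.~(\ref{jensen}).

By Step 1, Eq.~(\ref{jensen}) applies to $g(t)=F(\mathbf x+4\ell t\,\mathbf e_i)$ for every $\mathbf x\in Q(\mathbf b,\ell)$ with $F(\mathbf x)\ne0$.
Fix a direction $i$. Starting from Eq.~(\ref{lower}), apply the logarithmic part of Eq.~(\ref{jensen}) along each of the other directions in turn.
The integral of $-\ln|F|$ over the central section of $Q(\mathbf b,\ell)$ normal to $\mathbf e_i$ is then at most $C\ell^{D-1}R$.
Next apply the phase part along $\mathbf e_i$ from almost every point of this section, and sum over $i$.
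Since $Q(\mathbf a,\ell/2)\subset Q(\mathbf b,\ell)$ and $R=16eD\ell$, we obtain
\begin{equation}
\int_{Q(\mathbf a,\ell/2)}\left|\im\frac{\nabla F}{F}\right|\le C\ell^D .
\label{local}
\end{equation}

\emph{Step 4: Covering.}
The cubes $Q(\mathbf a,\ell(\mathbf a)/10)$ have bounded size and cover $\{|F|<1/12\}$.
Vitali's lemma selects a disjoint subfamily whose fivefold enlargements still cover this set.
Each selected cube lies in $\{|F|\le1/6\}$, so summing Eq.~(\ref{local}) over the subfamily proves Eq.~(\ref{keyF}).\\

\textit{Appendix B: Vortex-free solitons.}
For fields without zeros the following identities are standard \cite{bgs}. We derive them under our weaker definition.
A locally integrable curl-free field is a gradient, so $\mathbf w=\nabla\theta$ with $\theta\in W^{1,1}_{\rm loc}$.
We fix the constant so that $\theta=\arg\psi=O(r^{1-D})$ outside a large ball. Then
\[
P=\int(\rho-1)w_x+\int\partial_x(\theta-\im\psi),
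\]
and the last integral vanishes because $\theta-\im\psi=o(r^{1-D})$.
Equation~(\ref{tw}) implies $\nabla\cdot[\mathbf j-v(\rho-1)\mathbf e_x]=0$.
Multiplying by $\theta$ and integrating gives $2K=vP$, since the boundary term is $O(r^{-D})$.
The Pohozaev identity gives $2V\le vP$.
If $P=0$, then $K=V=0$ and $\psi$ is constant. This proves Eq.~(\ref{virial}).

Since $\theta$ is smooth wherever $\psi\ne0$, a vortex-free soliton has zero winding on every closed curve avoiding its zeros.
Conversely, suppose a planar soliton has only isolated zeros, all of zero winding.
Its phase is then single valued away from finitely many points, and has a locally integrable gradient by Eq.~(\ref{key}).
Points are removable for $W^{1,1}$ in the plane, so the soliton is vortex-free.
The windings sum to zero because $\psi\to1$, so nonzero windings occur with both signs.\\

\textit{Appendix C: Estimates on a line.}
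Integration by parts in $x$ gives
\begin{equation}
\frac{dp}{dy}=-2\int J\,dx,\qquad\left|\frac{dp}{dy}\right|\le4\sqrt{t_xt_y},
\label{dp}
\end{equation}
where $J=\im(\partial_x\psi^*\partial_y\psi)$ is the Jacobian of $\psi$.
Multiply Eq.~(\ref{tw}) by $\partial_y\psi^*$, take the real part and integrate over $x$. The result is
\[
\frac{d}{dy}\left(t_y-t_x-u+vp\right)=0 .
\]
All four terms vanish as $|y|\to\infty$, which proves Eq.~(\ref{line}).
On a symmetry axis, $vp(0)=t_x+u$ is strictly positive.
Otherwise $\psi=1$ and $\partial_y\psi=0$ there, and uniqueness for the analytic Cauchy problem would give $\psi\equiv1$.
This justifies the division in Eq.~(\ref{speed}).

Equation~(\ref{oned}) is a form of the variational property of the dark soliton \cite{survey}. Slicing arguments for planar waves also appear in \cite{dgs,gui26}.
For a direct proof, let $a=|\psi|$ and let $m\le1$ be its infimum on the line.
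If $m>0$ and there is no net winding, then $p=\int(\rho-1)\partial_x\theta\,dx$.
Completing the square in $|\partial_x\theta|$ gives
\begin{align*}
t_x+u-m|p|&\ge\frac12\int\Big[(\partial_xa)^2+(1-a^2)^2\Big(1-\frac{m^2}{a^2}\Big)\Big]dx\\
&\ge2\int_m^1(1-a^2)\sqrt{1-m^2/a^2}\,da\equiv G(m).
\end{align*}
If $m=0$, the same bound follows by dropping the phase energy.
Now $G\ge0$, $G(0)=4/3$ and
\[
G'(m)=2m\sqrt{1-m^2}-2\arccos m\ge-\pi .
\]
With $\lambda=\min(1,|p|/\pi)$, it follows that
\[
t_x+u\ge\lambda[G(m)+\pi m]\ge\tfrac43\lambda=\varepsilon(p).
\]
A dilation of $x$ multiplies $t_x$ and divides $u$ by the same factor, and leaves $p$ unchanged. Optimizing this factor proves Eq.~(\ref{oned}).

If no closed curve has nonzero winding, then Eq.~(\ref{oned}) holds on every line, as one sees by closing a zero-free line with a large semicircle.
Let $p_m=\sup_y|p|$. Equation~(\ref{oned}) gives $|p|\le\frac32\max(\pi,p_m)\sqrt{t_xu}$, and Eq.~(\ref{dp}) gives $p_m\le\frac12\int|dp/dy|\,dy\le2\sqrt{T_xT_\perp}$.
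Integrating over $y$,
\[
|P|\le\max\left(\tfrac{3\pi}2\sqrt{T_xV},\;3T_x\sqrt{T_\perp V}\right).
\]
Since $2\sqrt{T_xV}\le E$ and $T_x\sqrt{T_\perp V}\le T_x(E-T_x)/2\le E^2/8$, this proves Eq.~(\ref{dyn}).\\

\textit{Appendix D: Ground states.}
Let $E_{\min}(P)$ be the infimum of $E$ at fixed $P$ over fields $\psi=1+f$ with $\nabla f,\re f\in L^2$, $\im f\in L^4$ and $\nabla\re f\in L^{4/3}$.
By Theorems 1, 3 and 4 of the arXiv version of \cite{bgs}, this infimum is attained by a soliton for each $P>0$, minimizers are symmetric up to translation, and $E_{\min}$ is nondecreasing.

Suppose a symmetric soliton with $v\le0.05$ is vortex-free, and put $k=3v/4$.
On the axis, $p>0$ and $vp\ge\varepsilon(p)$. Since $v<4/(3\pi)$, this forces $p(0)\ge1/k$.
On every line with $p\ne0$, Eqs.~(\ref{line}) and (\ref{oned}) give
\[
\frac{t_y}{t_x}\ge1+\frac{\varepsilon^2}{4t_x^2}-\frac{v|p|}{t_x}\ge1-\frac{v^2p^2}{\varepsilon^2}=1-k^2\max(\pi,|p|)^2 .
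\]
By Eq.~(\ref{line}), $E-vP=4\int_0^\infty t_y\,dy$. By Eq.~(\ref{dp}), $4t_y\ge|dp/dy|\sqrt{t_y/t_x}$.
As $p$ takes every value in $(0,1/k]$ for $y\ge0$,
\[
E-vP\ge\int_0^{1/k}\!\sqrt{1-k^2\max(\pi,p)^2}\,dp\ge\frac{\pi}{4k}-\pi^3k^2 .
\]
Since $\pi^3k^2<0.05$, this proves Eq.~(\ref{action}).

For the upper bound, let $d\ge8$, $\eta=\sqrt3/d$, $z=x+iy$ and
\[
\psi_d=\frac{\zeta}{|\zeta|}\min\left(1,\frac{|\zeta|}{\eta},\frac{1}{\eta|\zeta|}\right),\qquad\zeta=\frac{z-id/2}{z+id/2}.
\]
This field is admissible. Its Jacobian vanishes outside the two cores $|\zeta|<\eta$ and $|\zeta|>1/\eta$, which are mirror images of each other.
Equation~(\ref{dp}) gives $P=2\int yJ$.
In the upper core $\psi_d=\zeta/\eta$ and $y$ is a harmonic function of $\zeta$, so the mean value property gives $\int yJ=\pi d/2$ there.
The lower core contributes equally, and $P=2\pi d$.

By conformal invariance, the gradient energy is $\pi$ in each core and $2\pi\ln(1/\eta)$ between them.
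For $V$ we use $|dz/d\zeta|=d/|1-\zeta|^2$. The angular mean of $|1-\zeta|^{-4}$ is $(1+|\zeta|^2)/(1-|\zeta|^2)^3$, so
\[
V\le\frac{\pi d^2\eta^2}{3}\,\frac{1+\eta^2}{(1-\eta^2)^3}<1.21\pi .
\]
Adding these terms,
\begin{equation}
E_{\min}(2\pi d)\le E[\psi_d]<2\pi\ln(3d)\qquad(d\ge8).
\label{trial}
\end{equation}

A ground state with $P=2\pi d$ and $d\ge8$ therefore has $E-vP\le2\pi[\ln(3d)-vd]\le2\pi\ln[3/(ev)]$.
If $d<8$, monotonicity of $E_{\min}$ gives $E-vP\le2\pi\ln24$.
At $v=0.05$ both bounds are below $20$, whereas Eq.~(\ref{action}) requires more than $20.8$.
The gap widens at lower speeds, because $\pi/(3v)+2\pi\ln v$ is a decreasing function for $v<1/6$.
No ground state with $v\le0.05$ can be vortex-free.

At $d=70$, Eq.~(\ref{trial}) bounds the right side of Eq.~(\ref{dyn}) by $424$, while $P>439$.
Since $d/\ln^2(3d)$ increases for $d\ge70$, the field $\psi_d$ violates Eq.~(\ref{dyn}) throughout this range.
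Cutting off its phase at a large radius and smoothing it changes $E$ and $P$ arbitrarily little. This gives the initial states mentioned in the main text.

\end{document}
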